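\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SOP}{\mathbf{SOP}}
\newcommand{\interp}[1]{\llbracket #1\rrbracket}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\term}[1]{\langle #1\rangle}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ov}{\overline}

\title{Completeness of Sum-Over-Paths for Arbitrary Phases,\\
with Independent Rules and Terms of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums-Over-Paths are symbolic expressions for linear maps on qubits, used to
verify quantum circuits. Their Toffoli-Hadamard and dyadic fragments have
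complete equational theories, which rely on a generalisation of the
interference rule (HH) and give no polynomial bound on the terms of a
derivation.

We show that the generalisation is not needed: the three rules originally used
for Clifford circuits, read as equations, are complete for every dyadic
fragment. We then give two rules that are complete for rational phases, and
three that are complete for the whole formalism. No rule can be removed from
any of these systems.

We also bound the derivations. Two equivalent terms are always connected
through terms whose size is linear in theirs, where a coefficient counts as one
symbol and, for the restricted systems, the denominator of the phases is fixed.
\end{abstract}

\section{Introduction}

A Sum-Over-Paths (SOP) describes a linear map as a sum indexed by Boolean
variables, in which each summand has a phase, an input and an output given by
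polynomials. Amy \cite{Amy18} introduced these terms to check the equivalence
of quantum circuits, along with rules that remove variables. Three of the
rules, (Elim), (HH) and ($\omega$), account for Clifford circuits
\cite{Amy18,Vil21,ABR}. Outside that fragment, reduction often gets stuck, and a
recent verifier hands the remaining term to a model counter \cite{Huang}.

It is then natural to ask which rules prove every valid equation when they may
be used in both directions. Vilmart \cite{Vil23} answered this for the
Toffoli-Hadamard fragment with six rules, among them two new ones, (HHgen) and
(HHnl). A seventh rule covers all dyadic phases. His proof imports the
completeness of the ZH-Calculus. The journal version \cite{Vil24} derives
(HHnl) and keeps (HHgen). Both papers observe that terms can grow exponentially
during rewriting.

For arbitrary phases, Amy \cite{Amy23} obtained completeness by enlarging the
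syntax to \emph{unbalanced} sums, whose paths have amplitudes of varying
modulus. His derivations pass through a normal form that lists all the entries
of the matrix. To our knowledge, no complete theory has been given for the
original, balanced, terms beyond dyadic phases. Nor do we know of a minimality
result, or of a polynomial bound on intermediate terms, for a universal
fragment of SOP.

\medskip\noindent
\textbf{Contributions.~}
We prove the four completeness results below. Here $N$ is the total size of the
two terms, $M$ is an even common denominator of their phases, and the
\emph{width} of a derivation is the size of its largest term.
\begin{center}
\begin{tabular}{llll}
Fragment & Rules & Width & \\ \hline
Toffoli-Hadamard & (HH), (Elim), (Z) & $O(N)$ & Theorem~\ref{thm:TH}\\
Dyadic phases & (HH), (Elim), ($\sqrt2$) & $O(N\log M)$ & Theorem~\ref{thm:D}\\
Rational phases & (HH), (Cos) & $O((N+\log M)\log M)$ & Theorem~\ref{thm:Q}\\
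All terms & (HH), (Cos), (Av) & $O(N)$ & Theorem~\ref{thm:R}
\end{tabular}
\end{center}
Only (Cos) and (Av) are new. Since ($\sqrt2$) is an instance of ($\omega$), the
Clifford rules are complete for Clifford+T and for every other dyadic fragment.
We show that they are incomplete for all other even denominators, and that each
rule in the table is necessary on its line. The proofs use no earlier
completeness theorem.

\medskip\noindent
\textbf{Structure of the paper.~}
Section~\ref{sec:sop} presents terms and rules. Section~\ref{sec:paths}
determines exactly what (HH) and (Elim) prove, and Section~\ref{sec:small} adds
the bound on width. Completeness follows in Sections~\ref{sec:rational}
and~\ref{sec:real}, and necessity of the rules in Section~\ref{sec:min}. One
proof is deferred to the appendix.

\section{Sums-Over-Paths}\label{sec:sop}

\subsection{The Terms}

We use the terms of \cite{Vil21,Vil23}, and write $e(x):=e^{2i\pi x}$.

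\begin{definition}[$\SOP$]
A \emph{term} $t:n\to m$ is an expression
\[ t=s\sum_{y_1,\dots,y_k} e(P)\,\ketbra{\vec O}{\vec I}, \]
where $s\in\mathbb R$, $P$ is a polynomial in $\vec y$ with coefficients in
$\mathbb R/\mathbb Z$, and $\vec O$, $\vec I$ are lists of $m$ and $n$
polynomials over $\mathbb F_2$. All polynomials are reduced by $y^2=y$, and
terms are taken up to renaming of variables. The matrix $\interp t$ is obtained
by summing over $\vec y\in\bits^k$.
\end{definition}

For a polynomial $Q$ over $\mathbb F_2$, let $\widehat Q$ be the multilinear
integer polynomial with the same values in $\bits$. Substituting $Q$ for a
variable means substituting $\widehat Q$ in the phase.

For even $M$, a term has \emph{level} $M$ if the coefficients of $P$ are
multiples of $1/M$. The fragment $\SOP[\frac1M]$ consists of the terms of level
$M$ whose scalar is an integer power of $\sqrt2$. The Toffoli-Hadamard fragment
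is $\SOP[\frac12]$, and the dyadic fragments are those where $M$ is a power of
$2$ \cite{Vil23}.

The \emph{size} $|t|$ is $1+k+m+n$, plus $1+\deg\mu$ for each monomial $\mu$ of
each polynomial of $t$ in expanded form. It does not depend on the scalar or on
the values of the non-zero coefficients.

\subsection{The Rules}

The rules are in Figure~\ref{fig:rules}. There $\Psi$ stands for
$e(R)\ketbra{\vec O}{\vec I}$, and summation over the variables that are not
displayed is implicit.

\begin{figure}[ht]
\begin{align*}
s\sum_{y_0}\Psi &\longrightarrow 2s\,\Psi \tag{Elim}\\
s\sum_{y_0,y_1} e\big(\tfrac{y_0}2(y_1+\widehat Q)\big)\Psi
 &\longrightarrow 2s\,\Psi[y_1\leftarrow Q] \tag{HH}\\
s\sum_{y_0} e\big(\tfrac{y_0}2\big)\Psi
 &\longrightarrow \sum_{y_0}e\big(\tfrac{y_0}2\big)\ketbra{\vec0}{\vec0} \tag{Z}\\
s\sum_{y_0} e\big((1-2y_0)\varphi\big)\Psi
 &\longrightarrow 2s\cos(2\pi\varphi)\,\Psi \tag{Cos}\\
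s\sum_{y_0,y_1} e\big(\widehat Q\,A(y_0,y_1)\big)\Psi
 &\longrightarrow 2s\sum_{y_0}e\big(\widehat Q\,(\theta+(1-2y_0)\varphi)\big)\Psi
 \tag{Av}
\end{align*}
\caption{The rules. The variable $y_0$ occurs in neither $Q$ nor $\Psi$. The
variable $y_1$ does not occur in $Q$, and may occur in $\Psi$ only in (HH). In
(Z), $(R,\vec O,\vec I)\neq0$ and the right-hand side has no variable but
$y_0$. In (Av), $A$ is a phase polynomial in $y_0,y_1$ alone, with
$\sum_{a,b\in\bits}e(A(a,b))=4e(\theta)\cos(2\pi\varphi)$.}
\label{fig:rules}
\end{figure}

The first three rules are as in \cite{Vil23}. The instance $\varphi=0$ of (Cos)
is (Elim), and the instance $\varphi=\frac18$ is the rule ($\sqrt2$) of
\cite{Vil23}. The latter is also obtained, with $Q=1$, from Amy's rule
\[ s\sum_{y_0}e\big(\tfrac{y_0}4+\tfrac{y_0}2\widehat Q\big)\Psi
\longrightarrow \sqrt2\,s\,e\big(\tfrac18-\tfrac14\widehat Q\big)\Psi.
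\tag{$\omega$}\]
The rule (Av) is a balanced counterpart of the average rules of
\cite{ZH,Amy23}. Suitable $\theta,\varphi$ exist for every $A$, because a sum
of four phases has modulus at most $4$.

All the rules preserve $\interp\cdot$. For (Cos) this is
$e(\varphi)+e(-\varphi)=2\cos(2\pi\varphi)$. For (Av), both sides multiply
$\Psi$ by $4s$ when $Q=0$, and by $4s\,e(\theta)\cos(2\pi\varphi)$ when $Q=1$.

A \emph{derivation} is a finite sequence of terms in which each step applies a
rule forwards or backwards. Its \emph{width} is the largest size of its terms.
All constants hidden in $O(\cdot)$ are absolute.

\section{Terms as Lists of Paths}\label{sec:paths}

Fix $n$ and $m$. A \emph{label} is an element $\ell=(\alpha,b)$ of the abelian
group $L:=\mathbb R/\mathbb Z\times\mathbb F_2^{m+n}$. We call $\alpha$ its
phase and $b$ its \emph{boundary}. Its \emph{opposite} is
$\ov\ell:=(\alpha+\frac12,b)$.

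The triple $(P,\vec O,\vec I)$ is a multilinear polynomial with coefficients in
$L$. By M\"obius inversion, such polynomials correspond bijectively to
functions $F:\bits^k\to L$. We therefore write a term as $\term{s,F}$, and view
$F$ as the list of the labels of its $2^k$ paths. Brackets denote concatenation
of lists, and $\ov F$ is the list of opposite labels. We write $t\sim t'$ when
$t$ and $t'$ are connected by (HH) and (Elim).

\begin{lemma}\label{lem:moves}
For all $F,E:\bits^k\to L$ and every permutation $\tau$ of $\bits^k$:
\begin{align*}
\term{s,F}&\sim\term{s/2,[F,F]}, \tag{doubling}\\
\term{s,F}&\sim\term{s/2,[F,F,E,\ov E]}, \tag{padding}\\
\term{s,F}&\sim\term{s,F\circ\tau}. \tag{permuting}
\end{align*}
\end{lemma}

\begin{proof}
Doubling is (Elim). The list $[F,F,E,\ov E]$ is given by the polynomial
\begin{equation}\label{eq:pad}
(1-y_1)F+y_1E+(\tfrac{y_0y_1}2,0),
\end{equation}
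where $y_0,y_1$ are fresh, so padding is (HH) with $Q=0$.

Call \emph{flip} a substitution $y\leftarrow y\oplus Q$ with $y$ not in $Q$.
Flips follow from (HH), as observed in \cite{ABR}: in
$\frac s2\sum_{u,y,y'}e(\frac u2(y+y'+\widehat Q))\Psi(y)$, one may eliminate
$u$ together with either $y'$ or $y$. If $Q$ is the indicator of one assignment
of the other variables, the flip transposes the two ends of an edge of the
cube. The cube is connected, so these transpositions generate all permutations.
\end{proof}

The \emph{key} of a label $\ell$ is the one among $\ell,\ov\ell$ whose phase
lies in $[0,\frac12)$. The \emph{signed count} of $F$ is the integer vector
indexed by keys
\[ v(F)_\kappa:=|F^{-1}(\kappa)|-|F^{-1}(\ov\kappa)|. \]
The entry of $\interp{\term{s,F}}$ at position $b$ is
$s\sum_\alpha v(F)_{(\alpha,b)}\,e(\alpha)$.

\begin{proposition}\label{prop:core}
Let $s\ne0$. Then $\term{s,F}\sim\term{s',F'}$ if and only if $s'/s$ is an
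integer power of $2$ and $s\,v(F)=s'\,v(F')$.
\end{proposition}

\begin{proof}
Both rules double the scalar and halve the signed count. For (HH), this is
because the paths with $y_1\neq Q$ come in opposite pairs and the others come
in equal pairs. So the conditions are necessary.

Conversely, assume by symmetry that $s'=s/2^\delta$ with $\delta\geq0$. Double
the first term $\delta$ times, which makes the scalars equal. If the numbers of
variables now differ by $j$, pad the term with fewer variables $j$ times and
double the other $j$ times. We may thus assume that $s=s'$, that $F$ and $F'$
have the same length, and that $v(F)=v(F')$.

The last equality says that every label occurs equally often in $[F,\ov{F'}]$
and in $[F',\ov F]$. Hence the two middle lists below are permutations of each
other:
\[ \term{s,F}\sim\term{s/2,[F,F,F',\ov{F'}]}
\sim\term{s/2,[F',F',F,\ov F]}\sim\term{s,F'}.\qedhere \]
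\end{proof}

\begin{example}
The rule (HHgen) of \cite{Vil23,Vil24} states that
\[ \sum_{a,x}(-1)^{a(xQ\oplus Q'\oplus1)}\Psi(x)\longrightarrow
\sum_a(-1)^{a(Q\oplus1)}\Psi(1\oplus Q'), \]
when $QQ'=Q'$, neither $a$ nor $x$ occurs in $Q,Q'$, and $a$ does not occur in
$\Psi$. It has a short direct derivation. Put $X:=x\oplus Q'$ and consider
\[ \tfrac12\sum_{a,c,x}(-1)^{a(Q\oplus1)\oplus c(X\oplus1)}\Psi(x). \]
Applying (HH) to $c,x$ gives the right-hand side. Alternatively, the flip
$c\leftarrow c\oplus aQ$ turns the exponent into
$a(QX\oplus1)\oplus c(X\oplus1)$, and the flip $a\leftarrow a\oplus c(X\oplus1)$
turns this into $a(QX\oplus1)$. As $QX=xQ\oplus Q'$, removing $c$ by (Elim)
gives the left-hand side.
\end{example}

\section{Keeping the Terms Small}\label{sec:small}

An arbitrary permutation of the paths can produce polynomials of exponential
size. We avoid this by describing lists with Boolean circuits, and by changing
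them a few entries at a time, in an order that keeps the circuits small.

\subsection{Programs}

\begin{definition}
A \emph{program} $\Pi$ has inputs $y_1,\dots,y_k$, gates
$z_1=G_1,\dots,z_g=G_g$, and a \emph{head} $H=(P,\vec O,\vec I)$. Inputs and
gates are called \emph{wires}. Each $G_j$ is a polynomial over $\mathbb F_2$ in
earlier wires, and $H$ is a polynomial in the wires with coefficients in $L$.
Evaluating the gates and then the head, $\Pi$ computes a function
$\bits^k\to L$. It is \emph{binary} if each gate reads at most two wires. We set
\[ T_s(\Pi):=\frac s{2^g}\sum_{\vec y,\vec z,\vec u}
e\Big(P+\sum_{j=1}^g\frac{u_j}2(z_j+\widehat{G_j})\Big)\ketbra{\vec O}{\vec I},
\qquad |\Pi|:=|T_s(\Pi)|. \]
\end{definition}

This is the Tseytin encoding, used for path sums in \cite{ABR}.
\emph{Inlining} a gate, that is, deleting it and substituting $G_j$ for $z_j$,
is exactly one application of (HH) to $T_s(\Pi)$. In particular, unused gates
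can be added and removed. Inlining all the gates connects any two programs for
the same function, but through large terms. This can be avoided:

\begin{proposition}\label{prop:ext}
If two binary programs $\Pi,\Pi'$ compute the same function, then $T_s(\Pi)$
and $T_s(\Pi')$ are connected by (HH) in width $O(|\Pi|+|\Pi'|)$.
\end{proposition}

\begin{proof}
See the appendix.
\end{proof}

The \emph{cost} of $F$ is the least size of a binary program for $F$. It is at
least $k+m+n$. It is at most $|\term{s,F}|$, since a term is a program without
gates. We say that $\term{s,F}$ and $\term{s',F'}$ are \emph{linked within $S$}
if there are binary programs $\Pi,\Pi'$ for $F,F'$ and a derivation of width at
most $S$ from $T_s(\Pi)$ to $T_{s'}(\Pi')$.

Proposition~\ref{prop:ext} lets us change programs between two links. So a
chain of links within $S$ from $t$ to $t'$, \emph{of any length}, gives a link
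within $O(S)$, and a derivation from $t$ to $t'$ of width $O(S+|t|+|t'|)$. When
working at level $M$ we only allow heads of level $M$. All the constructions of
this section and of the appendix respect that restriction.

\subsection{Local Changes}

A \emph{pair exchange} replaces two opposite entries $\ell,\ov\ell$ of a list
by any two opposite entries $\ell',\ov{\ell'}$.

\begin{lemma}\label{lem:local}
Let $F$ have cost at most $S$. Using (HH) and (Elim), $\term{s,F}$ is linked
within $O(S)$ to the result of:
\begin{enumerate}
\item doubling, or padding with a list $E$ of cost $O(S)$;
\item a flip $y\leftarrow y\oplus Q$, where $Q$ has a circuit of size $O(S)$;
\item a permutation that moves at most $16$ points;
\item a pair exchange.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For doubling, add an unused input. For padding, take the gates of programs
for $F$ and $E$, and combine their heads as in \eqref{eq:pad}. One application
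of (HH) leaves a program for $F$.

(2) Let $\Pi$ be a program for $F$, preceded by unused gates computing a wire
$q=Q$ from the inputs other than $y$. Form $\Pi'$ by adding an input $y'$ and
turning $y$ into the gate $y=y'\oplus q$. It computes the flipped list. In
$T_s(\Pi')$ the variable $y'$ occurs only in the summand $\frac u2(y+y'+q)$,
and applying (HH) to $u,y'$ gives $T_s(\Pi)$.

(3) It suffices to transpose two points $a,a'$. Choose $i$ with $a_i\neq a_i'$.
The flips $y_j\leftarrow y_j\oplus y_i$, for all $j\ne i$ with $a_j\neq a'_j$,
send $a,a'$ to the ends of an edge. Transpose that edge with one flip, then
undo the first flips. The whole sequence is computed by $O(k)$ gates. So every
intermediate list has cost $O(S)$, and (2) applies at each step.

(4) The new list $F'$ has cost $O(S)$, as it differs from $F$ at two points.
The lists $[F,F,F',\ov{F'}]$ and $[F',F',F,\ov F]$ agree outside eight points.
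On these points, both consist of two copies of $\ell,\ov\ell,\ell',\ov{\ell'}$.
Apply (1), (3) and (1).
\end{proof}

\begin{proposition}\label{prop:small}
Let $t\sim t'$ be terms of level $M$ with non-zero scalars, and let
$N:=|t|+|t'|$. Then $t$ and $t'$ are connected by (HH) and (Elim), through
terms of level $M$, in width $O(N\log M)$.
\end{proposition}

\begin{proof}
Write $t=\term{s,F}$ and $t'=\term{s/2^\delta,F'}$ with $\delta\ge0$, so that
$v(F')=2^\delta v(F)$. If $v(F)\neq0$, then $2^\delta$ is at most the length of
$F'$, and $\delta\leq N$. If $v(F)=0$, the terms $\term{s/2^i,F}$ are all
equivalent by Proposition~\ref{prop:core}. Passing through them one by one
reduces the problem to cases with $\delta\le1$. So we may assume $\delta\leq N$.

Equalise the scalars and the lengths as in Proposition~\ref{prop:core}, always
padding a list with itself. This takes $O(N)$ steps, each of which adds $O(1)$
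to the size. Now $F$ and $F'$ have a common scalar $s$, a common length $2^k$,
cost $O(N)$, and the same signed count. Pad each with the other, and reorder
the four blocks by flips of the two new variables. This links the terms within
$O(N)$ to
\begin{equation}\label{eq:K}
\term{s/2,[F,F',K]}\quad\text{and}\quad\term{s/2,[F,F',K']},
\qquad K:=[F,\ov{F'}],\quad K':=[F',\ov F].
\end{equation}
We have $v(K)=v(K')=0$. We shall turn $K$ into the list
$\vec y\mapsto(y_1/2,0)$ by pair exchanges, through lists of cost $O(N\log M)$.
The same argument applies to $K'$, and Lemma~\ref{lem:local}(4), applied to the
whole lists in \eqref{eq:K}, then concludes.

Let $\kappa(\vec y)$ be the key of $K(\vec y)$. Let $\sigma(\vec y)$ be $0$ if
$K(\vec y)=\kappa(\vec y)$ and $1$ otherwise. Encode a key $(j/M,b)$ by the
bits of $j$ and $b$. Then $\sigma$ and $\kappa$ have circuits of size
$O(N\log M)$, since the phase is found by $O(N)$ additions modulo $M$. A label
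is recovered from these bits by a head of degree one.

Order the points lexicographically by $(\kappa(\vec y),\vec y)$. Let
$a_1<a_2<\cdots$ be those with $\sigma=0$, and $a'_1<a'_2<\cdots$ those with
$\sigma=1$. As $v(K)=0$, both sequences have length $2^k$, and
$\kappa(a_i)=\kappa(a'_i)$ for all $i$. Let $K_i$ be $K$ with the labels of
$a_1,\dots,a_i$ replaced by $(0,0)$ and those of $a'_1,\dots,a'_i$ by
$(\frac12,0)$. Then $K_i$ results from $K_{i-1}$ by a pair exchange. To compute
$K_i(\vec y)$, compare $(\kappa(\vec y),\vec y)$ with one of two constants,
selected by $\sigma(\vec y)$, and reset the key accordingly. Thus $K_i$ has
cost $O(N\log M)$, whatever $i$ is.

We have reached the list $\vec y\mapsto(\sigma(\vec y)/2,0)$. Since $\sigma$
vanishes on half of the points, the sets $\{\sigma=0,\,y_1=1\}$ and
$\{\sigma=1,\,y_1=0\}$ have the same cardinality. For $i=1,2,\dots$, swap the
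labels of their $i$-th elements in the lexicographic order of $\vec y$. These
are pair exchanges, and each intermediate list is again computed from $\sigma$
and two comparisons. The last list is $\vec y\mapsto(y_1/2,0)$.
\end{proof}

\section{Completeness for Dyadic and Rational Phases}\label{sec:rational}

In this section and the next, $t$ and $t'$ have the same type and
$N:=|t|+|t'|$.

\subsection{Toffoli-Hadamard}

\begin{theorem}\label{thm:TH}
If $t,t'\in\SOP[\frac12]$ and $\interp t=\interp{t'}$, then $t$ and $t'$ are
connected by (HH), (Elim) and (Z), inside $\SOP[\frac12]$, in width $O(N)$. The
rule (Z) is not needed when $\interp t\neq0$.
\end{theorem}

\begin{proof}
At level $2$, the matrix $\interp{\term{s,F}}$ is $s\,v(F)$. If it is not zero,
the ratio of the two scalars is rational, hence a power of $2$, and
Propositions~\ref{prop:core} and~\ref{prop:small} apply. If it is zero, they
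connect $\term{s,F}$ to
$s\sum_{y_0}e(\frac{y_0}2+\frac12)\ketbra{\vec0}{\vec0}$, which (Z) sends to a
term independent of $s$.
\end{proof}

\subsection{The Dyadic Fragments}

For odd $j$, let $\interp t_j$ be the interpretation of $t$ with $P$ replaced
by $jP$.

\begin{lemma}\label{lem:twist}
Let $t=\term{s,F}$ and $t'=\term{s',F'}$ have level $M$.
\begin{enumerate}
\item If $\interp t_j=\interp{t'}_j$ for all odd $j$, then $s\,v(F)=s'\,v(F')$.
\item If $s,s'\in\mathbb Q$ and $\interp t=\interp{t'}$, then
$\interp t_j=\interp{t'}_j$ for all $j$ coprime to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $j$, the entry of $\interp t_j-\interp{t'}_j$ at $b$ is the value at
$e(j/M)$ of
\[ f_b(X):=\sum_{0\le a<M/2}\big(s\,v(F)-s'\,v(F')\big)_{(a/M,\,b)}\,X^a. \]
In (1), $f_b$ has $M/2$ distinct roots, so it is zero. In (2), $f_b$ has
rational coefficients and vanishes at $e(1/M)$. It therefore vanishes at every
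primitive $M$-th root of unity.
\end{proof}

\begin{theorem}\label{thm:D}
Let $M\geq8$ be a power of $2$. If $t,t'\in\SOP[\frac1M]$ and
$\interp t=\interp{t'}$, then $t$ and $t'$ are connected by (HH), (Elim) and
($\sqrt2$), inside $\SOP[\frac1M]$, in width $O(N\log M)$.
\end{theorem}

\begin{proof}
Applying ($\sqrt2$) backwards at most once to each term makes both scalars
powers of $2$. Every odd $j$ is coprime to $M$, so Lemma~\ref{lem:twist} gives
$s\,v(F)=s'\,v(F')$. Apply Propositions~\ref{prop:core} and~\ref{prop:small}.
\end{proof}

Terms of level $2$ or $4$ also have level $8$, so this covers all dyadic
fragments.

\subsection{The Rational Fragments}

When $M$ has an odd prime factor, equivalent terms may differ under
$\interp\cdot_j$. We remove the difference with a scalar that vanishes under
those interpretations. This idea comes from the cancellation rule of Jeandel,
Perdrix and Vilmart for the ZX-Calculus \cite{JPV}. Theirs is an inference
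rule, whereas the real scalars of $\SOP$ let us use an equation.

\begin{theorem}\label{thm:Q}
Let $M$ be even. If $t,t'\in\SOP[\frac1M]$ and $\interp t=\interp{t'}$, then
$t$ and $t'$ are connected by (HH) and (Cos), through terms of level
$\operatorname{lcm}(8,M)$, in width $O((N+\log M)\log M)$.
\end{theorem}

\begin{proof}
Recall that (Cos) contains (Elim) and ($\sqrt2$). We may assume that $8$
divides $M$ and, as before, that both scalars are powers of $2$. For each odd
prime $p$ dividing $M$, put $\varphi_p:=\frac14+\frac1p$. Since
$\cos(2\pi\varphi_p)\neq0$, we can apply (Cos) backwards with each $\varphi_p$
to both terms. The resulting terms $t_1,t_1'$ have level $M$ and size
$O(N+\log M)$, and the ratio of their scalars is unchanged. Moreover
\[ \interp{t_1}_j-\interp{t_1'}_j=
\Big(\prod_p\frac{\cos(2\pi j\varphi_p)}{\cos(2\pi\varphi_p)}\Big)
\big(\interp t_j-\interp{t'}_j\big). \]
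Let $j$ be odd. If it is coprime to $M$, the second factor vanishes by
Lemma~\ref{lem:twist}(2). Otherwise some $p$ divides $j$, and
$\cos(2\pi j\varphi_p)=\cos(j\pi/2)=0$. Lemma~\ref{lem:twist}(1) and
Propositions~\ref{prop:core} and~\ref{prop:small} now connect $t_1$ to $t_1'$.
\end{proof}

In this derivation, the intermediate scalars need not be powers of $\sqrt2$.

\section{Completeness for Arbitrary Phases}\label{sec:real}

The rule (Av) provides one more local change. A \emph{quadruple exchange}
replaces four entries $(\alpha_i,b)$ of a list, with a common boundary $b$, by
four entries $(\alpha_i',b)$ such that $\sum_ie(\alpha_i)=\sum_ie(\alpha_i')$.

\begin{lemma}\label{lem:quad}
Let $F$ have cost at most $S$, and let $F'$ result from $F$ by a quadruple
exchange. Then $\term{s,F}$ and $\term{s,F'}$ are linked within $O(S)$ by (HH),
(Elim) and (Av).
\end{lemma}

\begin{proof}
Name the four points $a_w$, for $w\in\bits^2$, and let $A(w)$ be the phase of
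$F(a_w)$. Double twice, which gives the function $(w,\vec y)\mapsto F(\vec y)$.
Then exchange the points $(w,a_{w'})$ and $(w',a_w)$ for all $w,w'$, using
Lemma~\ref{lem:local}(3).

Take a program for $F$ with head $(P,\vec O,\vec I)$, and add $O(k)$ gates
computing the indicator $q$ of the four points. The permuted function is
computed by the head
\[ \big(qA(w)+(1-q)P,\ \vec O,\ \vec I\big). \]
The two variables $w$ occur only in $A$, so (Av) applies with $Q=q$. It leaves
a program with head
\[ \big(q(\theta+(1-2y_0)\varphi)+(1-q)P,\ \vec O,\ \vec I\big). \]
The list $F'$ has cost $O(S)$, and we can treat it likewise with the same
$\theta$ and $\varphi$. The two resulting programs compute the same function,
so Proposition~\ref{prop:ext} connects them.
\end{proof}

\begin{theorem}\label{thm:R}
For all $t,t'\in\SOP$, if $\interp t=\interp{t'}$ then $t$ and $t'$ are
connected by (HH), (Cos) and (Av) in width $O(N)$.
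\end{theorem}

\begin{proof}
\emph{Preparation.} Equalise the numbers of variables by doubling. Choose $s>0$
larger than the absolute values of both scalars. One backward application of
(Cos) to each term, with a suitable $\varphi$, makes its scalar equal to $s$.
This also works for a zero scalar, with $\varphi=\frac14$. We now have
$\term{s,F}$ and $\term{s,F'}$, of size $O(N)$, on $k$ variables each. Link
them to the terms \eqref{eq:K}. This time we know that
$\interp{\term{1,K}}=\interp{\term{1,K'}}=0$.

The list $W:=[F,F',K]$ has length $\nu:=2^{k+2}$. Pad it to $[W,W,E,\ov E]$,
with $E$ constantly $(0,0)$. A \emph{cell} is a pair of points that differ only
in the variable $y_0$ of \eqref{eq:pad}. The two labels $(\alpha,b),(\beta,b)$
of a cell will always share their boundary, and we call $e(\alpha)+e(\beta)$
its \emph{amplitude}. For every $b$ and every complex $z$ with $|z|\leq2$, fix
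a pair of labels $C(b,z)$ with boundary $b$ and amplitude $z$, taking
$C(b,0):=((0,b),(\frac12,b))$.

There are $\nu/2$ cells coming from $[F,F']$, which we never change, and
$\nu/2$ cells coming from $K$. The other $\nu$ cells form the \emph{reserve},
and each contains $C(0,0)$. We shall replace every $K$-cell by $C(0,0)$ and
restore the reserve. Doing the same with $K'$ leads to the same list, which
will prove the theorem.

\emph{Emptying the $K$-cells.} For each boundary $b$, in lexicographic order:
\begin{enumerate}
\item Change the reserve cells, in order, from $C(0,0)$ to $C(b,0)$. These are
pair exchanges.
\item Treat in order the cells whose boundary in $K$ is $b$. Suppose the
current one has amplitude $z$ and every reserve cell contains $C(b,\rho)$. For
$i=1,\dots,\nu$, simultaneously set the current cell to $C(b,(1-i/\nu)z)$ and
the $i$-th reserve cell to $C(b,\rho+z/\nu)$. Each step keeps the total
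amplitude of these two cells, so it is a quadruple exchange. Then set the
current cell to $C(0,0)$ by a pair exchange.
\item The amplitudes just treated sum to twice the entry of
$\interp{\term{1,K}}$ at $b$, which is $0$. So the reserve cells contain
$C(b,0)$ again. Change them back to $C(0,0)$, in order.
\end{enumerate}
The amplitude of a reserve cell is always a sum of at most $\nu/2$ numbers of
modulus $2/\nu$. All the contents used are therefore defined.

\emph{Cost.} At any moment, the cells split into five classes: the untouched
cells of $[W,W]$, the finished $K$-cells, the current cell, and two intervals
of the reserve. The class of a cell is found by comparing its index and its
original boundary with constants, which takes $O(N)$ gates. On the first class
we use the head of a program for $W$. On each of the others, the content is a
fixed pair of labels. Every list in the process thus has cost $O(N)$, and
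Lemmas~\ref{lem:local} and~\ref{lem:quad} link consecutive lists within $O(N)$.
\end{proof}

\section{Necessity of the Rules}\label{sec:min}

Let $t_0:=\sum_ye(y/2)$, a term without inputs or outputs whose value is $0$.

\begin{proposition}
Each of the systems of Theorems~\ref{thm:TH}, \ref{thm:D}, \ref{thm:Q}
and~\ref{thm:R} becomes incomplete for its fragment if any one of its rules is
removed.
\end{proposition}

\begin{proof}
(HH). The rules (Elim), (Cos) and (Av) leave $\vec O$ unchanged, and (Z) only
relates terms of value $0$. So they cannot connect $\sum_y|y\rangle$ to
$\sum_y|1\oplus y\rangle$.

(Elim), in the first two systems. For a term with scalar $s$ and $k$ variables,
(HH) and ($\sqrt2$) preserve $s\sqrt2^{\,k}$. This separates the term $\sum_y1$
from the term $2$, and (Z) cannot intervene since their value is not $0$.

(Z), ($\sqrt2$) and (Cos). The remaining rules of each system multiply the
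scalar by $2$. They cannot connect $t_0$ to $\frac1{\sqrt2}t_0$.

(Av). Choose $\theta$ with $\cos(2\pi\theta)=\frac13$. It is irrational, since
$e(\theta)+e(-\theta)=\frac23$ is not an algebraic integer. Let
$f:\mathbb R\to\mathbb R$ be $\mathbb Q$-linear with $f(1)=0$ and
$f(\theta)=1$. Then $\chi(x):=2^{f(x)}e(x)$ is an injective homomorphism
$\mathbb R/\mathbb Z\to\mathbb C^\times$ with $\chi(\frac12)=-1$. Let
$\interp\cdot_\chi$ be the interpretation with $\chi$ in place of $e$.

The rule (HH) preserves $\interp\cdot_\chi$. The two sides of (Cos) are
interpreted as one matrix multiplied by $\chi(\varphi)+\chi(-\varphi)$ and by
$2\cos(2\pi\varphi)$ respectively. Each factor vanishes exactly when
$2\varphi=\frac12$ modulo $1$. So both rules, in both directions, preserve the
property $\interp t_\chi=0$, which holds for $t_0$.

Now let $t$ have scalar $1$ and eight paths: three of phase $\theta$, three of
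phase $-\theta$ and two of phase $\frac12$. Then $\interp t=0$. However,
$\interp t_\chi=3\chi(\theta)+3\chi(\theta)^{-1}-2\neq0$, because the roots of
$3X^2-2X+3$ have modulus $1$ while $|\chi(\theta)|=2$.
\end{proof}

The restriction to dyadic phases in Theorem~\ref{thm:D} is also necessary. The
ZX-Calculus has the same dichotomy \cite{JPV}.

\begin{proposition}
If an odd prime $p$ divides the even number $M$, then (HH), (Elim), ($\omega$)
and (Z) together are incomplete for $\SOP[\frac1M]$.
\end{proposition}

\begin{proof}
The explicit coefficients in these rules are multiples of $\frac18$, and
$p^2\equiv1\pmod 8$. So the rules preserve $\interp\cdot_{p^2}$. Let $t$ have
scalar $1$, two paths of phase $a/p$ for each $0\le a<p$, and enough pairs of
paths of phases $0,\frac12$ to reach a power of $2$. Then
$\interp t=0=\interp{t_0}$, but $\interp t_{p^2}=2p$ and $\interp{t_0}_{p^2}=0$.
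\end{proof}

\section{Conclusion and Discussion}

The rule (HH) can permute paths arbitrarily and cancel opposite ones. For
dyadic phases, the only other rules needed are rules about scalars. The same
holds for rational phases, and one averaging rule completes the whole
formalism. In our derivations of bounded width, the polynomial $Q$ of (HH) has
at most three variables, and that of (Av) is a single variable.

Vilmart \cite{Vil23} asked whether either the growth of terms or the lack of
confluence can be avoided. We have shown that growth can be avoided when rules
are used in both directions. We do not provide a confluent directed system
(see \cite{AS} for a confluent but incomplete one). For arbitrary real phases,
our bound counts symbols and says nothing about the precision of coefficients.

Our derivations can also be exponentially long, and some such limitation is to
be expected. The reduction of \cite{ABR} maps a formula to a term of
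$\SOP[\frac12]$ that denotes the identity exactly when the formula is a
tautology. Derivations of polynomial length and width for all valid equations
would thus imply $\mathsf{NP}=\mathsf{coNP}$. It remains to find which useful
families of circuits have short derivations, and how a verifier should choose
its backward steps.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
We examine the inputs depth first and discard auxiliary gates after use. This
way of saving space is familiar from propositional proof complexity
\cite{ABRW}. Here it has to be carried out with (HH) alone.

Let $S:=|\Pi|+|\Pi'|$. By adding unused gates, we may assume that the two
programs have the same set $\Gamma$ of wires, with the same definitions, and
heads $H$ and $H'$. Put $D:=H'-H$. For $a\in\bits^k$, let $x(a)$ be the value
of the wire $x\in\Gamma$ on input $a$. By hypothesis, $D$ becomes $0$ when each
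$x$ is replaced by $x(a)$.

All gates below read at most three wires. Inlining such a gate multiplies the
size by at most a constant: each monomial yields boundedly many monomials,
whose degree is larger by at most two. A \emph{local step} passes between two
programs that become identical when at most three gates are inlined in each.
Inline the later gates first, so that each still reads at most three wires when
its turn comes. A local step between programs of size $O(S)$ is then an
(HH)-derivation of width $O(S)$. It suffices to connect our two programs by
local steps through programs of size $O(S)$.

To \emph{redefine} a gate is to change its polynomial by local steps, leaving
the rest of the program as it was. Auxiliary gates are inserted just before the
gate being redefined. A \emph{chain} for a word $a_1\dots a_i$ consists of the
gates
\[ p_0=1,\qquad p_j=p_{j-1}\lambda_j\quad(1\le j\le i),
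\qquad\text{where }\lambda_j:=y_j\oplus a_j\oplus1. \]

\medskip\noindent
\emph{Claim 1. After a chain for $a_1\dots a_i$, a gate $d=p_iy_j$ with
$j\leq i$ can be redefined as $d=a_jp_i$, with at most $i-j$ auxiliary gates at
any time.}

If $i=j$, this is a local step: inline $p_j$ and use
$\lambda_jy_j=a_j\lambda_j$. If $i>j$, add $d'=p_{i-1}y_j$ and redefine
$d=d'\lambda_i$. This is local, as one sees by inlining $d'$ and $p_i$. By
induction, redefine $d'=a_jp_{i-1}$. Another local step, with the same two
gates inlined, gives $d=a_jp_i$. Remove $d'$.

\medskip\noindent
\emph{Claim 2. After $\Gamma$ and a chain for $a\in\bits^k$, a gate $d=p_kx$
with $x\in\Gamma$ can be redefined as $d=x(a)p_k$, with $O(S)$ auxiliary gates
at any time.}

We use induction on the position of $x$. Inputs are covered by Claim~1. Suppose
$x=G(x',x'')$, the case of fewer arguments being the same. Add $d'=p_kx'$ and
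$d''=p_kx''$, and redefine $d=p_kG(d',d'')$. This is local: inline $d''$, $d'$
and $x$, and use the identity of multilinear polynomials
\[ p_kG(p_kx',p_kx'')=p_kG(x',x''). \]
By induction, redefine $d'=x'(a)p_k$, and afterwards $d''=x''(a)p_k$. Inlining
these two gates gives $d=x(a)p_k$. The recursion has depth at most $|\Gamma|$
and holds two gates at each depth, plus at most $k$ for Claim~1.

\medskip\noindent
\emph{Claim 3. Suppose that a program contains $\Gamma$ and a chain for
$a_1\dots a_i$, that its last gate is $g=h\oplus p_i$ for some wire $h$, and
that its head is $H+gD$. Then $g$ can be redefined as $g=h$, with $O(S)$
auxiliary gates and a head of size $O(S)$ at any time.}

We use downward induction on $i$. If $i=k$, inline $g$. The head becomes
\[ H+hD+(1-2h)\,p_kD^\circ,\qquad\text{with }D^\circ=D. \]
Take a wire $x$ occurring in $D^\circ$, and write $D^\circ=xD_1+D_2$ with $x$
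absent from $D_1,D_2$. Introduce the gate $d=p_kx$ so as to replace
$p_kD^\circ$ by $dD_1+p_kD_2$. Redefine $d$ by Claim~2, then inline it. The
effect is to replace $D^\circ$ by $D^\circ[x\leftarrow x(a)]$, which is no
larger. Once all wires have been treated, $D^\circ=0$. The head is now $H+hD$,
and we reintroduce the gate $g=h$.

If $i<k$, one local step replaces the last gate by
\[ p'=p_iy_{i+1},\qquad p''=p_i(1\oplus y_{i+1}),\qquad
h'=h\oplus p',\qquad g=h'\oplus p''. \]
The gate $p''$ completes a chain for $a_1\dots a_i0$, so by induction we
redefine $g=h'$. Inlining $h'$ gives $g=h\oplus p'$. The gate $p'$ completes a
chain for $a_1\dots a_i1$, so by induction we redefine $g=h$. Remove $p'$ and
$p''$. This recursion has depth at most $k$ and holds at most three gates at
each depth, which proves the claim.

\medskip
Finally, consider $\Gamma$ followed by the gates $h=0$, $p_0=1$ and
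$g=h\oplus p_0$, with head $H+gD$. Inlining these three gates gives the program
with head $H'$. Applying Claim~3 with $i=0$ before inlining them gives the
program with head $H$.
\end{proof}

\end{document}
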